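\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\HH}{{\rm H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ov}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\begin{document}
\title{Cycles on fat points outside the Milnor range}
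\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and \"Unver attached cycle class groups $\CH^q(k_m,n)$ to the ring $k_m=k[t]/(t^m)$, and computed them for $n=q$ when $k$ has characteristic $0$. Under the same hypothesis we compute them for all other $q$ and $n$: they are the higher Chow groups of $k$. Hence these groups detect the nilpotents only in the Milnor range, and in general they differ from the motivic cohomology of $k_m$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, in every weight and every degree, the cycle class groups that Park and \"Unver \cite{PU} proposed as a model for the motivic cohomology of the fat point $k_m:=k[t]/(t^m)$ in characteristic $0$.

Bloch's higher Chow groups \cite{Bloch} take the same values on $k_m$ and on $k$. To recover the missing information, Park and \"Unver start from higher Chow cycles over $k[[t]]$. They identify two integral cycles when their closures agree modulo $t^m$ and their faces are already identified. They also require the cycles in the Milnor range $n=q$ to be proper over $k[[t]]$. We write $\CH^q(k_m,n)$ for the resulting homology groups, and $\CH^q((k_m,(t)),n)$ for the kernel of the restriction to $k$. The main theorem of \cite{PU} says that in characteristic $0$, for $n\ge1$,
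$$\CH^n(k_m,n)\simeq K^M_n(k_m),\qquad \CH^n((k_m,(t)),n)\simeq(\Omega^{n-1}_{k/\mathbb Z})^{\oplus(m-1)}.$$
It is a counterpart of theorems of Bloch--Esnault \cite{BE} and R\"ulling \cite{R} on additive higher Chow groups.

Later computations of such groups also concern the Milnor range. Park studied a variant using formal schemes in \cite{P1}. In \cite{P2} he treated all fields, using cycles with extended face conditions, and he describes a computation outside the Milnor range there as work in progress. In weight two and degree three, \"Unver \cite{U} constructed a regulator on a restricted class of cycles. Meanwhile Elmanto and Morrow \cite{EM} constructed, without cycles, a motivic cohomology of singular schemes that has an Atiyah--Hirzebruch spectral sequence. Our main theorem covers all the degrees left open in \cite{PU}.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $0$, and let $m\ge1$ and $q,n\ge0$ be integers with $n\neq q$. Then restriction to the special fiber is an isomorphism
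$$\CH^q(k_m,n)\xrightarrow{\ \sim\ }\CH^q(k,n).$$
Together with the theorem of \cite{PU}, this gives, for all $q,n\ge 0$,
$$\CH^q((k_m,(t)),n)\simeq\begin{cases}(\Omega^{n-1}_{k/\mathbb Z})^{\oplus(m-1)}&\text{if }n=q\ge1,\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}

The coefficients are integral, and the proof for $n\ne q$ does not use the case $n=q$. The theorem shows that the agreement with motivic cohomology found in \cite{PU} does not extend to all degrees.

\begin{cor}\label{cor:K}
Let $k=\bQ$ and $m\ge2$. Then $\CH^q(k_m,3)$ is torsion for every $q$, while $K_3(k_m)$ contains $\bQ^{m-1}$. So there is no Atiyah--Hirzebruch spectral sequence from the groups $\CH^q(k_m,n)$ to $K_n(k_m)$.
\end{cor}

In \cite[Remark 5.5.1]{PU}, Park and \"Unver raise the possibility that their theorem remains true without the properness condition. We compute that variant too. In weight at least two it loses the relative part even in the Milnor range.

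\begin{thm}\label{thm:nopc}
Let $k$ be a field of characteristic $0$, let $m\ge1$ and let $q\ge2$. Then restriction to the special fiber is a quasi-isomorphism
$$z^q_{\fm}(k[[t]],\bullet)/\!\sim_{t^m}\ \longrightarrow\ z^q(k,\bullet).$$
\end{thm}

Here is an outline of the proofs. The relation $\sim_{t^m}$ is hard to use directly, because it involves only integral cycles and remembers arbitrarily singular subschemes over $k_m$. We compare it with a more flexible relation. Let $F^j$ be generated by the differences of complete intersections whose equations agree modulo $t^j$.

In \S\ref{sec:gp} we show that complete intersections generate all cycles, and that every element of $F^j$ is a single such difference. In \S\ref{sec:tangent} we embed $F^j/F^{j+1}$, for $q\ge2$, in the local cohomology of $\Omega^{q-1}$, which is the tangent space to cycles of Green and Griffiths \cite{GG}. This has two consequences: the complex $F^j/F^{j+1}$ is acyclic, and cycles that are equivalent modulo $t^m$ differ by an element of $F^m$, however singular they are. In \S\ref{sec:conclusion} we prove a moving lemma in the opposite direction. For $n>q$, an element of $F^m$ can be moved, without changing its faces, to a difference of two \emph{integral} cycles whose closures agree modulo $t^m$.

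\bigskip

\textbf{Conventions.} The field $k$ has characteristic $0$. We put $R=k[[t]]$, $\fm=(t)$ and $K=k((t))$. The fibers of an $R$-scheme $X$ are $X_k$ and $X_K$. A bar denotes the closure of a subscheme, or the reduction modulo $t$ of a polynomial. Differential forms are absolute. A \emph{general} element of a finite free $R$-module $\Lambda$ is one whose images lie in given dense Zariski open subsets of $\Lambda\otimes k$ and $\Lambda\otimes K$. Such elements exist because $k$ is infinite and each coset of $t\Lambda$ is Zariski dense in $\Lambda\otimes K$.

\section{Recollections, definitions and basic results}

\subsection{Cycles modulo $t^m$}

We use the coordinate $x=1/(1-y)$ on $\square=\bP^1\setminus\{y=1\}$. Thus
$$X:=\square^n_R=\Spec A,\qquad A=R[x_1,\dots,x_n],\qquad \ov X:=(\bP^1_R)^n,$$
and the faces are given by setting some of the $x_i$ equal to $0$ or $1$. The whole cube counts as a face. The \emph{strata} of $X$ are the schemes $F_K$ and $F_k$, where $F$ runs over the faces. A closed subset of $X$ is \emph{$c$-admissible} if its intersection with each stratum $\Sigma$ has codimension at least $c$ in $\Sigma$.

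Fix $q\ge1$, and write \emph{admissible} for $q$-admissible. Let $C_n$ be the free abelian group on the admissible integral closed subschemes of $X$ of codimension $q$. These are flat over $R$, so $C_n=0$ for $n<q$. We call a cycle \emph{vanishing} if its support does not meet $X_k$.

The $C_n$ form a cubical abelian group $C$. For a cubical abelian group $D$, we write $\HH_n(D)$ for the homology of its complex modulo degenerate elements. This complex is isomorphic to the \emph{normalized complex}, which consists of the elements whose restrictions to all faces $x_i=0$ vanish. Its differential is $\sum(-1)^id_i$, where $d_i$ is restriction to $x_i=1$. The normalized complex is an exact functor of $D$; see \cite[\S1]{Levine}. For $D=C$ we get the complex $z^q_\fm(R,\bullet)$ of \cite{PU}.

\begin{defn}[{\cite[\S2.3]{PU}}]
Two integral cycles $Z,Z'\in C_n$ are \emph{congruent} if their closures in $\ov X$ satisfy $\ov Z\otimes_Rk_m=\ov{Z'}\otimes_Rk_m$. Let $N_n$ be generated by the differences of congruent cycles. Inductively, let $M_n$ be generated by those differences $[Z']-[Z]$ of congruent cycles whose codimension $1$ faces all lie in $M_{n-1}$. Two cycles are \emph{mod $t^m$-equivalent}, written $\sim_{t^m}$, if their difference is in $M_n$.
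\end{defn}

\begin{remk}
We use only that $M$ is a cubical subgroup of $C$ with the following two properties.
\begin{enumerate}
\item[(M1)] $M_n\subseteq N_n$.
\item[(M2)] If $Z,Z'$ are congruent and all codimension $1$ faces of $[Z']-[Z]$ lie in $M_{n-1}$, then $[Z']-[Z]\in M_n$.
\end{enumerate}
So the results do not depend on how one extends \cite[Definition 2.3.3]{PU} from integral cycles to all cycles. For example, they hold also for the largest cubical subgroup contained in $N$.
\end{remk}

Restriction to the special fiber $s^*\colon z^q_\fm(R,\bullet)\to z^q(k,\bullet)$ kills $N$. The flat pull-back $p^*$ is a section of it.

The subcomplex $z^q_\fm(R,\bullet)^{pc}$ of \cite[\S2.2]{PU} is generated in degree $q$ by the cycles proper over $R$. In degree $q+1$ it consists of the cycles with proper boundary, and in higher degrees it is the whole complex. It contains the image of $p^*$. The group $\CH^q(k_m,n)$ is the homology of this subcomplex modulo $\sim_{t^m}$, that is, of its image in the complex of $C/M$. Since this image is everything in degrees at least $q+2$, we have
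\begin{equation}\label{eq:pc}
\CH^q(k_m,n)\hookrightarrow \HH_n(C/M)\qquad\text{for }n>q.
\end{equation}

\subsection{Some subgroups}

We call $P=(P_1,\dots,P_q)\in A^q$ admissible if its zero scheme $V(P)$ is. Then $V(P)$ is a possibly empty complete intersection, flat over $R$.

\begin{defn}
For $j\ge1$, let $F^j_n\subseteq C_n$ be generated by the cycles $[V(P')]-[V(P)]$, where $P$ and $P'$ are admissible and $P'\equiv P \bmod t^j$.
\end{defn}

The faces of $[V(P)]$ are obtained by restricting $P$, so $F^j$ is a cubical subgroup of $C$. For $1\le r\le n$, consider the map
$$\square^{n+1}\to\square^n,\qquad (x_1,\dots,x_{n+1})\mapsto(x_1,\dots,x_rx_{r+1},\dots,x_{n+1}).$$
It sends each face flatly onto a face. So the pull-back $\Gamma_r$ along it preserves $C$ and $F^j$. It also preserves normalized elements, and
\begin{equation}\label{eq:conn}
d_i\Gamma_r=\Gamma_{r-1}d_i\ \ (i<r),\qquad d_r\Gamma_r=d_{r+1}\Gamma_r={\rm Id},\qquad d_i\Gamma_r=\Gamma_rd_{i-1}\ \ (i>r+1).
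\end{equation}

\subsection{Two lemmas on complexes}

We do not know that $\Gamma_r$ preserves $M$. We therefore need a variant of the usual normalization argument (\emph{cf.} \cite[\S1]{Levine}).

A \emph{face complex} is a sequence of abelian groups $L_n$, $n\ge0$, with maps $d_1,\dots,d_n\colon L_n\to L_{n-1}$ such that $d_id_l=d_{l-1}d_i$ for $i<l$. Its differential is $\partial=\sum(-1)^id_i$. Put $L_n^{(r)}=\bigcap_{i\le r}\ker d_i$. We call $L$ \emph{fillable} if $d_{r+1}\colon L^{(r)}_{n+1}\to L_n^{(r)}$ is surjective for all $0\le r<n$. A face complex with operators $\Gamma_r$ satisfying \eqref{eq:conn} is fillable.

\begin{lem}\label{lem:normal}
In a fillable face complex $L$, every class in $\HH_n(L)$ has a representative in $L_n^{(n)}$.
\end{lem}

\begin{proof}
Let $c\in L_n^{(r)}$ with $\partial c=0$ and $r<n$. Choose $c'\in L^{(r)}_{n+1}$ with $d_{r+1}c'=c$. Then $c$ is homologous to $c''=(-1)^r\sum_{l>r+1}(-1)^ld_lc'$. We have $d_ic''=0$ for $i\le r$, and $d_{r+1}c''=\pm\partial c=0$. Now repeat with $r+1$.
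\end{proof}

\begin{lem}\label{lem:compare}
Let $L$ be a fillable face complex and let $L'\subseteq L$ be a face subcomplex. Suppose that for every $n$, and every $\alpha\in L_n$ with all $d_i\alpha\in L'$, there is $\gamma\in L^{(n)}_{n+1}$ with $\alpha+d_{n+1}\gamma\in L'$. Then $L/L'$ is acyclic.
\end{lem}

\begin{proof}
We claim that if $0\le r\le n$, $\alpha\in L_n$, and $d_i\alpha\in L'$ for $i\le r$, then $\alpha\in L'_n+L_n^{(r)}$. We use induction on $n$ and descending induction on $r$. The case $r=n$ follows from the hypothesis, as $d_{n+1}\gamma\in L_n^{(n)}$.

Let $r<n$. The first $r$ faces of $\beta=d_{r+1}\alpha$ lie in $L'$. Hence $\beta\in L'+d_{r+1}L_n^{(r)}$. Indeed, for $r=n-1$ this is the hypothesis, and for $r<n-1$ it follows from the claim for $n-1$ and fillability. After changing $\alpha$ by an element of $L_n^{(r)}$, we may thus assume $d_{r+1}\alpha\in L'$. The claim for $r+1$ then applies.

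By the claim, $L_n^{(r)}\to(L/L')_n^{(r)}$ is surjective, so $L/L'$ is fillable. By hypothesis every element of $(L/L')_n^{(n)}$ is a boundary. Lemma \ref{lem:normal} finishes the proof.
\end{proof}

\section{Some general position lemmas and complete intersections}\label{sec:gp}

In this section $q\ge2$. The generation of cycle groups by complete intersections was studied by Claborn and Fossum \cite{CF}. We need a version that respects the strata and congruences modulo $t^j$.

\subsection{A preparatory lemma}\label{sec:data}

We work in a slightly more general setting. Let $E=\bA^N_R$. As strata we allow any finite set of integral closed subschemes of $E_K$ or $E_k$ that includes $E_K$ and $E_k$. Put $\ov E=(\bP^1_R)^N$ and $\cO(a)=\cO(a,\dots,a)$. Let $H$ be the section of $\cO(1)$ that defines $\ov E\setminus E$.

A \emph{test point} is a point of codimension $q-1$ of some stratum. A $(q-1)$-admissible closed subscheme $Y$ contains a finite set $\Theta(Y)$ of test points. A closed subset of $Y$ is admissible exactly when it misses $\Theta(Y)$. Let $\cO_{Y,\Theta}$ be the semi-local ring of $Y$ at $\Theta(Y)$.

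\begin{defn}
Let $j\ge0$. A \emph{datum of level $j$} is a pair $(Y,\varphi)$ such that:
\begin{enumerate}
\item $Y\subset E$ is a $(q-1)$-admissible closed subscheme of pure codimension $q-1$, and it is a local complete intersection at each point of $\Theta(Y)$;
\item $\varphi$ is a unit of $\cO_{Y,\Theta}$ that lies in $1+t^j\cO_{Y,\Theta}$.
\end{enumerate}
Its divisor $\dv_Y(\varphi)$ is an admissible cycle.

A \emph{presentation of level $j$} of a cycle $\alpha$ is an equality
\begin{equation}\label{eq:pres}
\alpha=[V(g+t^jh,f_2,\dots,f_q)]-[V(g,f_2,\dots,f_q)]
\end{equation}
with the following properties. Both tuples of polynomials are admissible, and $V(f_2,\dots,f_q)$ is $(q-1)$-admissible. Moreover, for some $a\ge3$, the $f_i$ extend to sections of $\cO(a)$ whose common zero scheme has no component in $\{tH=0\}$.
\end{defn}

\begin{lem}\label{lem:merge}
Let $(Y_\nu,\varphi_\nu)$ be finitely many data of level $j$, with pairwise disjoint sets $\Theta(Y_\nu)$. Then $\sum_\nu\dv_{Y_\nu}(\varphi_\nu)$ has a presentation of level $j$.
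\end{lem}

\begin{proof}
Let $\cI$ be the ideal of the schematic closure of $\bigcup Y_\nu$ in $\ov E$. A point $\xi\in\Theta(Y_\nu)$ lies on no other $Y_{\nu'}$, so $\cI_\xi$ has $q-1$ generators. The scheme $V(\cI)$ has codimension at least $q-1$ in each stratum, and in each component of $\{tH=0\}$.

Take $a\ge3$ such that $\cI(a)$ is globally generated, and choose general sections $f_2,\dots,f_q$ of it. They generate $\cI$ at the points of each $\Theta(Y_\nu)$. Away from $V(\cI)$, they cut each stratum and each component of $\{tH=0\}$ properly. So they have the properties required in a presentation.

Let $Y=V(f_2,\dots,f_q)\subset E$. Near a point of $\Theta(Y)$, either $Y$ equals exactly one $Y_\nu$, or it meets no $Y_\nu$. Hence $\cO_{Y,\Theta}$ is the product of the rings $\cO_{Y_\nu,\Theta}$ and one further factor. Let $\varphi$ be $\varphi_\nu$ on the former and $1$ on the latter. Write $\varphi=1+t^jh/g$, where $g,h$ are polynomials and $g$ is invertible at $\Theta(Y)$. Then $g+t^jh$ is also invertible there. So both tuples in \eqref{eq:pres} are admissible, and the right side of \eqref{eq:pres} is $\dv_Y(\varphi)=\sum\dv_{Y_\nu}(\varphi_\nu)$.
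\end{proof}

\subsection{Presentations of cycles}

\begin{prop}\label{prop:ruled}
In the setting of \S\ref{sec:data}, let $W\subset E$ be integral, admissible and of codimension $q$. Then $[W]$ has a presentation of level $0$. If $W_k=\emptyset$, it has presentations of all levels.
\end{prop}

\begin{proof}
We sweep out a datum by lines through the points of $W$. Put $d=N-q$. Let $V$ be the normalization of the closure of $W$ in $\bP^N_R$. Let $w_0,\dots,w_N$ be the homogeneous coordinates, viewed as sections of an ample bundle $\mathcal L$ on $V$. Then $\widetilde W=\{w_0\ne0\}$ is the normalization of $W$. Take $a$ with $\mathcal L^a$ very ample, and take a general $u\in \HH^0(V,\mathcal L^a)^N$.

We have $\dim V_k=d<N-1$. So $u$ has no zero, and $u$ is not proportional to $(w_1,\dots,w_N)$ at any point of $\{w_0=0\}$. Both statements hold on $V_k$ by a dimension count, and then on $V$ by properness. Let $\widetilde Y\subset V\times_RE$ be the closed subscheme on which $(w_0x_i-w_i)_i$ is proportional to $u$. It does not meet $\{w_0=0\}$. Setting $w_0=1$, we identify it with $\widetilde W\times\bA^1$. The projection to $E$ becomes
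$$\phi\colon\widetilde W\times\bA^1\to E,\qquad (w,s)\mapsto w+s\,u(w).$$
This map is proper and affine, hence finite. Let $Y$ be its image.

Let $\Sigma$ be a stratum, and let $x$ be a geometric point of $\Sigma\setminus W$. The fiber $\phi^{-1}(x)$ is a subscheme of a geometric fiber of $\widetilde W$. For it to contain a given subscheme of length $l\le2$ is $l(N-1)$ independent linear conditions on $u$, since $\mathcal L^a$ is very ample. We apply this to three families of subschemes.
\begin{itemize}
\item All points. This family has dimension at most $d$.
\item The points at which $\widetilde W$ is not regular. By normality, this family has dimension at most $d-1$.
\item The subschemes of length $2$ in the regular locus of $\widetilde W$. There the fibers have tangent spaces of dimension at most $d+1$, so this family has dimension at most $2d$.
\end{itemize}
For general $u$, the set of $x\in\Sigma\setminus W$ whose fiber contains a member of the family therefore has codimension at least $q-1$, $q$ and $2q-2\ge q$, respectively.

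As $W$ is admissible, it follows that $Y$ is $(q-1)$-admissible. It also follows that, near each point of $\Theta(Y)$, the map $\phi$ is an isomorphism onto $Y$, the scheme $Y$ is regular, and $s$ is a unit. So $(Y,s)$ is a datum of level $0$, with divisor $\phi_*[\widetilde W\times0]=[W]$. If $W_k=\emptyset$, then $t$ is invertible on $Y$, and the datum has every level. Now apply Lemma \ref{lem:merge}.
\end{proof}

We return to $X=\square^n_R$ and its strata.

\begin{cor}\label{cor:F1}
We have $F^1=\ker s^*$. Every vanishing cycle in $C_n$ lies in $F_n^j$ for all $j$.
\end{cor}

\begin{proof}
Clearly $s^*F^1=0$. If $P$ is admissible, so is $\bar P\in k[x]^q\subset A^q$, and $p^*s^*[V(P)]=[V(\bar P)]$. The cycles $[V(P)]$ generate $C_n$ by Proposition \ref{prop:ruled}. So $\alpha-p^*s^*\alpha\in F^1$ for all $\alpha$. The last assertion is immediate from the same proposition.
\end{proof}

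\begin{prop}\label{prop:single}
Every element of $F^j_n$ has a presentation of level $j$.
\end{prop}

\begin{proof}
Let $P\equiv P'\bmod t^j$ be admissible. By Lemma \ref{lem:merge}, it suffices to write $[V(P')]-[V(P)]$ as a sum of divisors of data of level $j$, whose sets $\Theta$ are pairwise disjoint and avoid a given finite set $\Theta_0$ of test points.

Choose successively general linear forms $\ell_1,\dots,\ell_q$ on $k^q$. Outside the admissible set $V(P)\cup V(P')$, the linear systems spanned by $P$ and by $P'$ have no base points. So we may assume that no $\ell_i(P)$ or $\ell_i(P')$ vanishes at a point of $\Theta_0$, and that any $c$ of these functions with distinct indices define a $c$-admissible set. Put
\begin{align*}
T_i&=V(\ell_1(P'),\dots,\ell_i(P'),\ell_{i+1}(P),\dots,\ell_q(P))&&(0\le i\le q),\\
Y_i&=V(\ell_1(P'),\dots,\ell_{i-1}(P'),\ell_{i+1}(P),\dots,\ell_q(P))&&(1\le i\le q).
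\end{align*}
Then $(Y_i,\ell_i(P')/\ell_i(P))$ is a datum of level $j$ with divisor $[T_i]-[T_{i-1}]$. Here $T_0=V(P)$ and $T_q=V(P')$. For $i<i'$ we have $Y_i\cap Y_{i'}\subseteq T_i$, so the sets $\Theta(Y_i)$ are disjoint. They avoid $\Theta_0$ because $q\ge2$.
\end{proof}

\subsection{Cycles near the special fiber}\label{sec:near}

Fix $m$ and $n$. Put $A_m=A/t^m$ and $G=C_n/F^m_n$. We now attach classes in $G$ to equations given only modulo $t^m$.

A closed subset of $X$ is \emph{weakly admissible} if it meets each $F_k$ in codimension at least $q$. Let $\alpha$ be a cycle of codimension $q$ with weakly admissible support. For general $v\in t^mR^n$, the translate $\alpha+v$ meets each $F_K$ properly, so it is admissible. Let $\rho(\alpha)\in G$ be its class.

For a finite $A$-module $\cN$ with weakly admissible support, let $[\cN]^\circ$ be the part of its codimension $q$ cycle formed by the components that meet $X_k$.

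\begin{lem}\label{lem:rho}
\begin{enumerate}
\item Every $v\in t^mR^n$ for which $\alpha+v$ is admissible gives the same class $\rho(\alpha)$. The map $\rho$ is a homomorphism, and it kills vanishing cycles.
\item If $P\in A^q$ and $V(P)$ is weakly admissible, there is an admissible $P'\equiv P\bmod t^m$. For every such $P'$, the class of $[V(P')]$ is $\rho[A/(P)]^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\alpha$ and $\alpha+v$ are both admissible. Add the translates $F_K-v$ to the strata and apply Proposition \ref{prop:ruled}. This writes $\alpha$ as a combination of admissible complete intersections whose translates by $v$ are admissible. Translation by $v$ does not change equations modulo $t^m$, so $\alpha$ and $\alpha+v$ agree in $G$. The last assertion follows from Corollary \ref{cor:F1}.

(2) Let $A'=(1+tA)^{-1}A$ and $I=A\cap(P)A'$. The components of $V(I)$ are those of $V(P)$ that meet $X_k$, and they have codimension $q$. Let $P''=P+t^mb$, where the entries of $b$ are general linear combinations of generators of $I$. Then $V(P'')$ has codimension $q$. By Nakayama's lemma $(P'')A'=(P)A'$, so $[V(P'')]-[A/(P)]^\circ$ is vanishing. A general translate of $P''$ by $t^mR^n$ is one choice of $P'$, and the assertion holds for it. All choices give the same class, by the definition of $F^m$.
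\end{proof}

A \emph{tower} is an algebra presented as $B=A_m[z_1,\dots,z_r]/(p_1,\dots,p_r)$, where $p_l\in A_m[z_1,\dots,z_l]$ is monic in $z_l$. Let $P\in B^q$ be such that the image of $V(P)$ in $X$ is weakly admissible. Lift the $p_l$ to monic polynomials of the same shape over $A$. This gives a finite free $A$-algebra $\widetilde B$. Lift $P$ to $\widetilde P\in\widetilde B^q$, and define
$$[P]_B=[P_1,\dots,P_q]_B:=\rho[\widetilde B/(\widetilde P)]^\circ\in G.$$
For a monic $p\in B[z]$ and $P\in B[z]^q$, we abbreviate $[P]_{B[z]/(p)}$ to $[P]_p$.

\begin{lem}\label{lem:symbol}
The class $[P]_B$ does not depend on the lifts. The following rules hold whenever their terms are defined.
\begin{enumerate}
\item $[P]_B$ takes products in any one entry to sums. It is unchanged when a multiple of one entry is added to another. It is zero if an entry is a unit.
\item $[P]_{pp'}=[P]_p+[P]_{p'}$, and $[P]_{z-\zeta}=[P(\zeta)]_B$ for $\zeta\in B$. If $P\in B^q$, then $[P]_p=\deg(p)[P]_B$.
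\item For $u\in B$, put $p_u=u^{\deg p}p(z/u)\in B[z]$. Then $[P(uz)]_p=[P(z)]_{p_u}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given two systems of lifts, interpolate linearly with a parameter $\lambda$, so that $\lambda=0$ and $\lambda=t^m$ give the two systems. We obtain a finite $A[\lambda]$-module $\cN$. At the points of its support over $t=\lambda=0$, the interpolated $p_l$ and $P_i$, together with $t$ and $\lambda$, form a regular sequence. Let $\mathcal Z$ be the part of the cycle of $\cN$ whose components meet $\{t=\lambda=0\}$. Near $X_k$, its restrictions to $\lambda=0$ and $\lambda=t^m$ are the two cycles to be compared.

Apply Proposition \ref{prop:ruled} to $\mathcal Z$ on $E=X\times\bA^1$, with strata $E_K$, $E_k$ and the $F_k\times0$. It writes $\mathcal Z$ as a combination of complete intersections $V(Q(x,\lambda))$ such that $V(Q(x,0))$ is weakly admissible. Since $Q(x,0)\equiv Q(x,t^m)\bmod t^m$, Lemma \ref{lem:rho}(2) shows that the two restrictions have the same image under $\rho$.

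Let $\eta$ be the generic point of a component of $[\widetilde B/(\widetilde P)]^\circ$. The lifted $p_l$ and $P_i$ form a regular sequence at each of their common zeros above $\eta$. So the multiplicity at $\eta$ is a Koszul Euler characteristic, and it is additive for products in any one of the equations. This gives the two additivity statements. The other statements in (1) and (2) are immediate from the definition.

For (3), lift $u$ to a non-zero-divisor of $\widetilde B$. This is possible after adding $ct^m$ with $c\in k$ general. The map $\widetilde B[z]/(p_u)\to\widetilde B[z]/(p)$ given by $z\mapsto uz$ is injective, and its cokernel is killed by a power of $u$. Localized at $\eta$, the cokernel has dimension less than $q$. So its Koszul Euler characteristic with respect to $P$ is zero, and the two cycles agree.
\end{proof}

\section{Outside the Milnor range I: the tangent class}\label{sec:tangent}

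We still assume $q\ge2$. The aim of this section is the following theorem.

\subsection{The tangent class}

\begin{thm}\label{thm:F}
For $q\ge2$ and $m\ge1$, we have $N\subseteq F^m$, and $s^*\colon\HH_n(C/F^m)\to\CH^q(k,n)$ is an isomorphism for all $n$.
\end{thm}

We use the Chern character with supports in differential forms \cite{ALJ}, \cite{BF}. Let $S$ be a noetherian local $\bQ$-algebra of dimension $q$, with closed point $\xi$. Let $\mathcal E$ be a bounded complex of finite free $S$-modules with homology of finite length. The trace of the $q$-th power of its Atiyah class, divided by $q!$, is a class $\ch_q(\mathcal E)\in\HH^q_\xi(\Omega^q_S)$. We need three standard properties.
\begin{itemize}
\item It depends only on the quasi-isomorphism class of $\mathcal E$.
\item It is additive in distinguished triangles.
\item With a suitable sign convention, its value on the Koszul complex of a system of parameters $P_1,\dots,P_q$ is the \v Cech class of $d\log P_1\wedge\dots\wedge d\log P_q$.
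\end{itemize}
Yang \cite{Y} used this class in the same way as below, for first order deformations.

Let $j\ge1$, and let $\xi$ be a point of codimension $q$ of $X_k$. Put $S_0=\cO_{X_k,\xi}$ and $S=\cO_{X,\xi}/t^{j+1}=S_0[t]/t^{j+1}$. Taking the coefficient of $t^{j-1}dt$ is an $S_0$-linear map $\Omega^q_S\to\Omega^{q-1}_{S_0}$. For a finite $\cO_{X,\xi}$-module $\cN$ with $\cN/t\cN$ of finite length, let
$$\kappa_{j,\xi}(\cN)\in\HH^q_\xi(\Omega^{q-1}_{S_0})$$
be the image of $\ch_q(\cN\otimes^{\mathbf L}S)$ under this map.

This is additive in $\cN$. It vanishes on the residue field, which is the cokernel of $t$ on a torsion-free such module, namely the quotient of $\cO_{X,\xi}$ by lifts of regular parameters of $S_0$. So it depends only on the codimension $q$ cycle of $\cN$. We obtain the \emph{tangent class}
$$\kappa_j=(\kappa_{j,\xi})_\xi\colon C_n\to\bigoplus_\xi\HH^q_\xi(\Omega^{q-1}_{X_k}).$$
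For an admissible subscheme $Z$ flat over $R$, the class $\kappa_j[Z]$ depends only on $Z\otimes k_{j+1}$. Hence
\begin{equation}\label{eq:kills}
\kappa_j(F^{j+1})=0,\qquad\text{and}\qquad \kappa_j(N)=0\ \text{ if }j<m.
\end{equation}
Since $t^jdt=0$ in $\Omega^1_S$, the formula for Koszul complexes gives
\begin{equation}\label{eq:kappa}
\kappa_j\big([V(P+t^jh)]-[V(P)]\big)=j\sum_{i=1}^q(-1)^{i-1}\Big[\frac{\bar h_i}{\bar P_i}\bigwedge_{l\ne i}d\log\bar P_l\Big].
\end{equation}

\subsection{Symbols}

To find the kernel of $\kappa_j$, we must realize the relations between differential forms by cycles. In this subsection we use \S\ref{sec:near} with $m=j+1$. Fix $f_1,\dots,f_q\in A_m$ such that $V(f_1,\dots,f_q)$ is weakly admissible.

For a tower $B$, let $U_i(B)\subseteq B[1/f_i]^\times$ be the group generated by the elements of $B$ that are congruent to a power of $f_i$ modulo the nilradical $\Nil B$. It contains $f_i$, and it contains $\exp(a)$ for $a\in(\Nil B)[1/f_i]$. By Lemma \ref{lem:symbol}(1), the class $[\ ]_B$ extends to a multilinear map
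$$U_1(B)\times\dots\times U_q(B)\to G.$$

\begin{lem}\label{lem:weight}
Let $B$ be a tower and let $J\subseteq\{1,\dots,q\}$ be nonempty. Fix $g_i\in U_i(B)$ for $i\notin J$. Fix integers $e_i\ge1$ for $i\in J$, and let $e$ be their sum. There is a multi-additive map
$$\psi\colon\Nil B\times\prod_{i\in J}B[1/f_i]\to G$$
with the following properties.
\begin{enumerate}
\item Let $p=z^r\exp(\sum_{l\ge1}c_lz^{-l})$ be a monic polynomial, where $c_l\in\Nil B$ and almost all $c_l$ are zero. Put $g_i=\exp(z^{e_i}a_i)$ for $i\in J$. Then $[g_1,\dots,g_q]_p=\psi(c_e;(a_i))$.
\item For $u\in B$, we have $\psi(c;(u^{e_i}a_i))=\psi(u^ec;(a_i))$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $z$ is nilpotent in $B[z]/(p)$, so the symbol in (1) is defined. Every finite sum $\sum c_lz^{-l}$ with nilpotent coefficients comes from such a $p$, for $r$ large. By Lemma \ref{lem:symbol}(2), we have $[g]_{z^r}=r[g|_{z=0}]_B=0$. By the same lemma, $[g]_p$ is therefore independent of $r$ and additive in $\sum c_lz^{-l}$. It is also additive in each $a_i$. Thus
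$$[g]_p=\sum_l\psi_l(c_l;(a_i))$$
for multi-additive maps $\psi_l$. Lemma \ref{lem:symbol}(3) gives $\psi_l(c;(u^{e_i}a_i))=\psi_l(u^lc;(a_i))$. Taking $u=2$, we find that $2^e-2^l$ kills $\psi_l$. As $\Nil B$ is divisible, $\psi_l=0$ for $l\ne e$. Put $\psi=\psi_e$.
\end{proof}

\begin{prop}\label{prop:key}
Let $h\in A_m$. If $\bar h\,d\bar f_2\wedge\dots\wedge d\bar f_q\in(\bar f_1,\dots,\bar f_q)\,\Omega^{q-1}_{k[x]}$, then
$$[f_1+t^jh,f_2,\dots,f_q]_{A_m}=[f_1,f_2,\dots,f_q]_{A_m}\quad\text{in }G=C_n/F_n^{j+1}.$$
\end{prop}

\begin{proof}
Let $B=A_m[\tau]/(\tau^q-t)$ and $\zeta=\tau^j$. We begin with a vanishing statement.

\smallskip
$(\ast)$ \emph{Consider a symbol over $B$ whose $i$-th entry is either $f_i$, or $\exp(\tau^{e_i}a_i)$ with $e_i\ge1$ and $a_i\in A_m[1/f_i]$. If the sum of the $e_i$ that occur exceeds $qj$, the symbol is zero.}
\smallskip

Indeed, apply Lemma \ref{lem:weight} over $A_m$ with $p=z^q-t$. We have $\log(1-tz^{-q})=-\sum_lt^lz^{-ql}/l$ and $t^{j+1}=0$. So $c_e=0$ for $e>qj$.

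\textbf{Step 1: the Leibniz rule.} For $b_1,\dots,b_q\in A_m$, put
$$\Psi(b_1\otimes\dots\otimes b_q)=[\exp(\zeta b_1/f_1),\dots,\exp(\zeta b_q/f_q)]_B.$$
By $(\ast)$ this vanishes if $t$ divides some $b_i$. So $\Psi$ is a homomorphism $k[x]^{\otimes q}\to G$, where the tensor product is over $\bQ$. Write $u^{(i)}$ for the element $u$ placed in the $i$-th factor. We claim that $\Psi$ kills the ideal generated by the elements
$$\bar f_i^{(i)}\qquad\text{and}\qquad(u^{(i)}-u^{(l)})^2\quad(u\in k[x],\ i\ne l).$$

For multiples of $\bar f_i^{(i)}$, the $i$-th entry is a unit of $B$, so the symbol vanishes. For the other generators, apply Lemma \ref{lem:weight} over $B$ with $J=\{i,l\}$, $e_i=e_l=1$ and $p=z-\zeta$. With the remaining entries fixed, it gives $\Psi=\psi(-\zeta^2/2;\,b_i/f_i,\,b_l/f_l)$. Let $u^{(0)}$ denote multiplication by $u$ on the first argument of $\psi$. By Lemma \ref{lem:weight}(2), applied to $u$ and to $u+1$, the map $\psi$ kills the images of the operators
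$$u^{(i)}u^{(l)}-(u^{(0)})^2\qquad\text{and}\qquad u^{(i)}+u^{(l)}-2u^{(0)}.$$
The operator $(u^{(i)}-u^{(l)})^2$ lies in the ideal they generate. This proves the claim.

\textbf{Step 2: differential forms.} We use the description of forms by pairwise first order neighbors, as in \cite{BM}. Let $\Lambda$ be the quotient of $k[x]^{\otimes q}$ by all the $(u^{(i)}-u^{(l)})^2$, viewed as a $k[x]$-module through the first factor. For $i\ge2$ put $\delta_i(u)=u^{(i)}-u^{(1)}$.

Polarizing $\delta_i(u)^2=0$ gives $\delta_i(u)\delta_i(v)=0$, so $\delta_i$ is a derivation. From $(\delta_i(u)-\delta_l(u))^2=0$ we get $\delta_i(u)\delta_l(u)=0$. Hence there is a homomorphism
$$\Phi\colon\Omega^{q-1}_{k[x]}\to G,\qquad\Phi(b\,du_2\wedge\dots\wedge du_q)=\Psi\big(b^{(1)}\delta_2(u_2)\cdots\delta_q(u_q)\big).$$
For $i\ge2$, the elements $\bar f_i^{(1)}$ and $\bar f_i^{(i)}$ have the same product with $\delta_i(u_i)$. So by Step 1, $\Phi$ kills $\bar f_i\,\Omega^{q-1}_{k[x]}$ for every $1\le i\le q$. The hypothesis now gives $\Phi(\bar h\,d\bar f_2\wedge\dots\wedge d\bar f_q)=0$. Expanding, and dropping the multiples of the $\bar f_i^{(i)}$, we obtain
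\begin{equation}\label{eq:zero}
[\exp(\zeta hf_2\cdots f_q/f_1),\exp(\zeta/f_2),\dots,\exp(\zeta/f_q)]_B=0.
\end{equation}

\textbf{Step 3: evaluation.} By $(\ast)$, we may replace each $\exp(\zeta/f_i)$ in \eqref{eq:zero} by
$$\exp\Big(\sum_{l\ge1}\zeta^l/(lf_i^l)\Big)=f_i/(f_i-\zeta).$$
Expand by multilinearity. A term with an entry $f_i$, $i\ge2$, vanishes, because the first entry is $1$ modulo $f_i$. Therefore
\begin{align*}
0&=[\exp(\zeta hf_2\cdots f_q/f_1),f_2-\zeta,\dots,f_q-\zeta]_B\\
&=[\exp(\zeta^qh/f_1),f_2-\zeta,\dots,f_q-\zeta]_B\\
&=[\exp(\zeta^qh/f_1),f_2,\dots,f_q]_B\\
&=q\,[1+t^jh/f_1,f_2,\dots,f_q]_{A_m}.
\end{align*}
The second equality is Lemma \ref{lem:symbol}(1). The third follows from $(\ast)$, as $\zeta^q=\tau^{qj}$. The fourth is Lemma \ref{lem:symbol}(2), as $\zeta^q=t^j$ and $t^{2j}=0$. Applying this to $h/q$ in place of $h$ proves the proposition.
\end{proof}

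\begin{cor}\label{cor:inj}
For $j\ge1$, we have $F^j\cap\ker\kappa_j=F^{j+1}$.
\end{cor}

\begin{proof}
One inclusion is in \eqref{eq:kills}. Let $\alpha\in F^j_n$ with $\kappa_j(\alpha)=0$. Take a presentation \eqref{eq:pres} by Proposition \ref{prop:single}, and put $f_1=g$ and $\omega=\bar h\,d\bar f_2\wedge\dots\wedge d\bar f_q$. By \eqref{eq:kappa}, the \v Cech class of $\omega/(\bar f_1\cdots\bar f_q)$ vanishes at each generic point $\xi$ of $V(\bar f)\subset X_k$.

The module $\Omega^{q-1}_{k[x]}$ is free and $\bar f$ is a regular sequence at $\xi$. So $\omega\in(\bar f)\,\Omega^{q-1}$ at each $\xi$. The ring $k[x]/(\bar f)$ has no embedded primes, so the same holds globally. By Proposition \ref{prop:key} and Lemma \ref{lem:rho}(2), we get $\alpha\in F_n^{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:F}}

We have $N\subseteq\ker s^*=F^1$. By \eqref{eq:kills} and Corollary \ref{cor:inj}, the inclusion $N\subseteq F^j$ implies $N\subseteq F^{j+1}$ for $j<m$. Hence $N\subseteq F^m$.

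By Corollary \ref{cor:F1}, the complex of $C/F^1$ is $z^q(k,\bullet)$. It remains to show that $F^j/F^{j+1}$ is acyclic for $j\ge1$. Using the classes of \S\ref{sec:near} modulo $t^{j+1}$, define
$$\theta\colon F^j_n/F^{j+1}_n\to F^j_{n+1}/F^{j+1}_{n+1},\qquad[P+t^jh]-[P]\ \longmapsto\ [P+t^jx_{n+1}h]-[P].$$
By \eqref{eq:kappa}, the tangent class of the right side is $x_{n+1}$ times the pull-back of the tangent class of the left side. So $\theta$ is well defined by Corollary \ref{cor:inj}.

By Lemma \ref{lem:rho}(2), the faces of a class $[P]$ are obtained by restricting $P$. Hence $\theta$ commutes with the faces in $x_1,\dots,x_n$. Its face at $x_{n+1}=0$ is zero, and its face at $x_{n+1}=1$ is the identity. Up to sign, $\theta$ is thus a contracting homotopy of the normalized complex. \qed

\section{Outside the Milnor range II: the moving lemma and conclusion}\label{sec:conclusion}

\subsection{Weight one}

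For $q=1$ the required statements are elementary.

\begin{lem}\label{lem:one}
Let $q=1$. Then $N\subseteq F^m$, and every element of $F^m_n$ has the form $[V(g+t^mh)]-[V(g)]$ with both terms admissible. Moreover $\HH_n(C/F^m)=0$ for $n\ge2$.
\end{lem}

\begin{proof}
The closures of congruent divisors have multihomogeneous equations that are proportional modulo $t^m$ by a unit of $k_m$. This gives $N\subseteq F^m$. The second assertion follows by multiplying equations.

A polynomial is admissible exactly when its values at the vertices are units. So $C_n/F^m_n=U_n/k_m^\times$, where $U_n$ is the group of fractions of polynomials over $k_m$ with unit values at the vertices. By Lemma \ref{lem:normal}, a homology class is represented by some $g\in U_n$ that is constant on each codimension $1$ face. For $n\ge2$ the union of these faces is connected, so we may take all the constants to be $1$. Then $1+x_{n+1}(g-1)\in U_{n+1}$ restricts to $g$ on $x_{n+1}=1$, and to $1$ on every other codimension $1$ face. So the class is zero.
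\end{proof}

\subsection{The moving lemma}

We perturb equations by multiples of
$$\delta=\prod_{i=1}^nx_i(1-x_i),$$
which leaves all faces unchanged. This device is familiar from Suslin's moving lemma \cite{S}. A different perturbation of equations is used in \cite[\S4]{PU}.

\begin{thm}\label{thm:move}
Let $n>q\ge1$ and $\alpha\in F^m_n$. There are congruent integral cycles $Z,Z'\in C_n$ and an element $\gamma\in F^m_{n+1}$ such that
$$\gamma|_{x_{n+1}=1}=[Z']-[Z]-\alpha,$$
and all other codimension $1$ faces of $\gamma$ vanish. In particular, $[Z']-[Z]$ has the same codimension $1$ faces as $\alpha$.
\end{thm}

\begin{proof}
Take a presentation \eqref{eq:pres} of level $m$, by Proposition \ref{prop:single} or Lemma \ref{lem:one}. For $q=1$ there are no $f_i$. Put $g'=g+t^mh$. Let $\Delta$ be the section of $\cO(2)$ on $\ov X$ that extends $\delta$.

\textbf{Step 1: the perturbation.} Choose general polynomials $u_2,\dots,u_q$ of degree at most $a-2$ in each variable. Let $\ov Y\subset\ov X$ be the zero scheme of the sections of $\cO(a)$ given by the $f_i+t\delta u_i$, and put $Y=\ov Y\cap X$.

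The perturbation changes neither the special fiber nor the intersection with $\{\delta=0\}$. Having no component in $\{H=0\}$ on the generic fiber is an open condition on the $u_i$, and it holds for $u_i=0$. So $\ov Y$ is a complete intersection with no component in $\{tH\Delta=0\}$.

Let $\eta$ run over the generic points of the divisor $\{tH=0\}$ of $\ov Y$. The rings $\cO_\eta=\cO_{\ov Y,\eta}$ have dimension one, and $\Delta$ is a non-zero-divisor in them. We trivialize line bundles at each $\eta$. Choose $e$ such that $H^e\in\Delta\fm_\eta$ whenever $H(\eta)=0$. Choose $b\ge3$ so large that the sections $\tilde g,\tilde h$ of $\cO(b)$ extending $g,h$ are divisible by $H^e$.

Let $u$ be a general polynomial of degree at most $b-2$ in each variable, and let $\tilde u$ be the corresponding section of $\cO(b-2)$. Put
$$Z=Y\cap V(g+\delta u),\qquad Z'=Y\cap V(g'+\delta u).$$

\textbf{Step 2: $Z$ and $Z'$ are admissible and integral.} Their intersections with the proper faces are those of the two admissible schemes in \eqref{eq:pres}. The polynomial $g$ is invertible at the generic points of $Y_k$. Hence so are $g+\delta u$ and $g'+\delta u$, for general $u$.

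On $X_K\setminus\{\delta=0\}$, the scheme $Z$ has the equations $u_i+f_i/(t\delta)=0$ and $u+g/\delta=0$. Here $u_i$ and $u$ are general in spaces of functions that contain $1,x_1,\dots,x_n$. Since $n-q\ge1$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{J} shows that this open part of $Z$ is nonempty, smooth and irreducible of codimension $q$.

So $Z$ is an admissible complete intersection. It has no component in $\{t\delta=0\}$ and no embedded component, and hence it is integral. The same holds for $Z'$.

\textbf{Step 3: $Z$ and $Z'$ are congruent.} Put $Q=\tilde g+\Delta\tilde u$ and $Q'=Q+t^m\tilde h$. We claim that $\tilde h/Q$ and $\tilde h/Q'$ lie in every $\cO_\eta$. If $H(\eta)\ne0$, then $\eta$ is a generic point of $Y_k$, so $Q$ and $Q'$ are units at $\eta$. If $H(\eta)=0$, then $\tilde g,\tilde h\in\Delta\fm_\eta$ and $\tilde u$ is a unit at $\eta$. So $Q$ and $Q'$ are unit multiples of $\Delta$. This proves the claim.

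Let $\cI,\cI'\subset\cO_{\ov Y}$ be the ideals of $\ov Z$ and $\ov{Z'}$, and let $c$ be a local section of $\cI$. On $\{tH\ne0\}$ the ideal $\cI$ is generated by $Q$, so $c\tilde h/Q$ is regular there. By the claim it is also regular at each $\eta$. As $\ov Y$ is Cohen--Macaulay, it is regular. Hence
$$c+t^m\,\frac{c\tilde h}{Q}=\frac cQ\,Q'$$
is a regular function. It vanishes on $Z'_K$, so it lies in $\cI'$. Thus $\cI\subseteq\cI'+(t^m)$. By symmetry, $\cI+(t^m)=\cI'+(t^m)$.

\textbf{Step 4: the homotopy.} Write $\lambda=x_{n+1}$, and put
$$\mathcal Z=V(g+\lambda\delta u,\ f_2+\lambda t\delta u_2,\ \dots,\ f_q+\lambda t\delta u_q)\subset\square^{n+1}_R.$$
Define $\mathcal Z'$ in the same way with $g'$. Over $\{\delta=0\}$ these families are constant in $\lambda$. At $\lambda=0$ they give the terms of \eqref{eq:pres}, and at $\lambda=1$ they give $Z$ and $Z'$.

Their special fibers have codimension $q$, since $g$ vanishes on no component of $Y_k$. Their generic fibers have codimension $q$ on $\{\lambda\delta\ne0\}$, by the general choice of the $u_i$ and $u$. So $\mathcal Z$ and $\mathcal Z'$ are admissible. The cycle $\gamma=[\mathcal Z']-[\mathcal Z]-\alpha\times\square$ lies in $F^m_{n+1}$ and has the required faces.
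\end{proof}

\begin{cor}\label{cor:FM}
For $n>q\ge1$, the map $\HH_n(C/M)\to\HH_n(C/F^m)$ is injective.
\end{cor}

\begin{proof}
We have $M\subseteq N\subseteq F^m$ by (M1), Theorem \ref{thm:F} and Lemma \ref{lem:one}. It suffices to show that $\HH_n(F^m/M)=0$ for $n>q$. In this proof $M$ and $F^m$ denote the normalized face complexes. Define $M\subseteq L\subseteq F^m$ by
$$L_n=M_n\quad(n\le q),\qquad L_n=\{\alpha\in F^m_n: d_i\alpha\in L_{n-1}\text{ for all }i\}\quad(n>q).$$
By \eqref{eq:conn} and induction on $n$, starting from $C_{q-1}=0$, the operators $\Gamma_r$ preserve $L$. So $L$ and $F^m/L$ are fillable. For $n>q$ we have $(F^m/L)_n^{(n)}=0$ by definition. Lemma \ref{lem:normal} then gives $\HH_n(F^m/L)=0$.

We check the hypothesis of Lemma \ref{lem:compare} for $M\subseteq L$. It is trivial for $n\le q$. Let $n>q$, and let $\alpha\in L_n$ have all its faces in $M$. Take $Z$, $Z'$ and $\gamma$ from Theorem \ref{thm:move}. By (M2), we have $\alpha+d_{n+1}\gamma=[Z']-[Z]\in M_n$. In particular all faces of $\gamma$ lie in $L$, so $\gamma\in L_{n+1}^{(n)}$. Hence $L/M$ is acyclic, and the corollary follows.
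\end{proof}

\subsection{Proofs of the main results}

Let $n>q\ge1$. By Corollary \ref{cor:FM}, together with Theorem \ref{thm:F} or Lemma \ref{lem:one}, the map $s^*$ is injective on $\HH_n(C/M)$. It has the section $p^*$. So
\begin{equation}\label{eq:iso}
s^*\colon\HH_n(C/M)\xrightarrow{\ \sim\ }\CH^q(k,n)\qquad(n>q\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n<q$ both groups are zero. For $q=0$ and $n>0$ all cycles are degenerate, so again both groups are zero. For $n>q\ge1$, the map $s^*\colon\CH^q(k_m,n)\to\CH^q(k,n)$ is injective by \eqref{eq:pc} and \eqref{eq:iso}, and $p^*$ is a section of it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Since $\Omega^2_\bQ=0$, Theorem \ref{thm:main} gives $\CH^q(k_m,3)=\CH^q(\bQ,3)$ for all $q$. Rationally this is a summand of $K_3(\bQ)\otimes\bQ=0$, by \cite{Bloch}. On the other hand, Goodwillie's theorem \cite{G} identifies the summand $K_3(k_m,(t))$ of $K_3(k_m)$ with the cyclic homology group $HC_2(k_m,(t))\simeq\bQ^{m-1}$.
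\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nopc}]
By \eqref{eq:iso}, it remains to show that $p^*\colon\CH^q(k,q)\to\HH_q(C/M)$ is surjective. Here we use the coordinates $y_i$, for which the faces are $y_i\in\{0,\infty\}$.

Let $K'/K$ be a finite extension, with valuation ring $R'$, maximal ideal $\fm'$ and coefficient field $k'\supseteq k$. For $a\in(K'^\times)^q$, let $\{a\}$ be the closure in $\square^q_R$ of the push-forward of the point $y=a$. It is zero if some $a_i=1$. It is admissible if all $a_i$ are units, or if some $a_i\in1+\fm'$. Every integral cycle in $C_q$ has one of these two forms.

For $b,c\in K'^\times$, consider the curve
$$(y_i-b)(y_i-c)=y_{i+1}(y_i-bc)(y_i-1)$$
in $\square^{q+1}_{K'}$, with the other coordinates constant. Its boundary gives the relation
\begin{equation}\label{eq:mult}
\{\dots,bc,\dots\}=\{\dots,b,\dots\}+\{\dots,c,\dots\},
\end{equation}
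provided that its closure is admissible. This is so when all entries are units. It is also so when another entry lies in $1+\fm'$, or when both $b$ and $c$ do, for then the special fiber is empty.

We have $R'^\times=k'^\times\cdot(1+\fm')$, and $\{a\}$ lies in the image of $p^*$ when $a\in(k'^\times)^q$. By \eqref{eq:mult}, it therefore suffices to show that $\{a\}=0$ in $\HH_q(C/M)$ when some $a_i\in1+\fm'$.

Write $a_i$ as a product of two elements of $1+\fm'$, each of which generates $K'$ over $K$. By \eqref{eq:mult}, we may thus assume $K'=K(a_i)$. Then $t^eR'\subseteq R[a_i]$ for some $e$. Since $q\ge2$, we can choose $l\ne i$. Choose $c\in K^\times$ such that $c$ and $ca_l$ lie in $t^{e+m}R'$.

By \eqref{eq:mult}, $\{a\}$ is homologous to the difference of the two integral cycles obtained by replacing $a_l$ with $ca_l$ and with $c$. The closure of each is the spectrum of the same $R$-algebra, generated by one integral element among $a_r^{\pm1}$ for each $r\ne l$. On both, $y_l$ is divisible by $t^m$ in this algebra. So the two cycles are congruent. They have no faces, and hence their difference lies in $M_q$.
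\end{proof}

\subsection{Final remarks}

\begin{remk}
We have not treated positive characteristic. The hypothesis on $k$ enters most seriously in \S\ref{sec:tangent}, through the Chern character, the exponential, and the divisibility used in Lemma \ref{lem:weight}. We do not know whether Theorem \ref{thm:main} holds for $n\neq q$ in characteristic $p$.
\end{remk}

\begin{remk}
The closures of the cycles in Theorem \ref{thm:move} may meet the faces improperly along the divisors $y_i=1$, and their special fibers may be singular. The definition of \cite{PU} allows both. Our results therefore do not determine the groups with extended face conditions of \cite{P2}, and they do not conflict with the regulator of \cite{U}, which is defined on a smaller class of cycles.
\end{remk}

\begin{thebibliography}{99}

\bibitem{ALJ} B. Ang\'eniol and M. Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours 38, Hermann, 1989.

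\bibitem{Bloch} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986), 267--304.

\bibitem{BE} S. Bloch and H. Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. (2003), 131--155.

\bibitem{BM} L. Breen and W. Messing, \emph{Combinatorial differential forms}, Adv. Math. 164 (2001), 203--282.

\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003), 135--210.

\bibitem{CF} L. Claborn and R. Fossum, \emph{Generalizations of the notion of class group}, Illinois J. Math. 12 (1968), 228--253.

\bibitem{EM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem{G} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986), 347--402.

\bibitem{GG} M. Green and P. Griffiths, \emph{On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Studies 157, Princeton University Press, 2005.

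\bibitem{J} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Math. 42, Birkh\"auser, 1983.

\bibitem{Levine} M. Levine, \emph{Smooth motives}, in: Motives and algebraic cycles, Fields Inst. Commun. 56, Amer. Math. Soc., 2009, 175--231.

\bibitem{P1} J. Park, \emph{Motivic cohomology of fat points in Milnor range via formal and rigid geometries}, arXiv:2108.13563.

\bibitem{P2} J. Park, \emph{Geometric presentations of Milnor $K$-groups of certain Artin algebras and Bass-Tate-Kato norms}, arXiv:2511.22489.

\bibitem{PU} J. Park and S. \"Unver, \emph{Motivic cohomology of fat points in Milnor range}, Doc. Math. 23 (2018), 759--798; arXiv:1803.01463.

\bibitem{R} K. R\"ulling, \emph{The generalized de Rham-Witt complex over a field is a complex of zero-cycles}, J. Algebraic Geom. 16 (2007), 109--169.

\bibitem{S} A. Suslin, \emph{Higher Chow groups and \'etale cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Studies 143, Princeton University Press, 2000, 239--254.

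\bibitem{U} S. \"Unver, \emph{Infinitesimal Chow dilogarithm}, arXiv:1712.07341.

\bibitem{Y} S. Yang, \emph{$K$-theory, local cohomology and tangent spaces to Hilbert schemes}, arXiv:1604.02629.

\end{thebibliography}

\end{document}
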